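\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,color,framed}
\definecolor{shadecolor}{rgb}{0.92,0.92,0.86}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{defn}[prop]{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}

\title{\bf Log-Concavity of the KPZ Fixed Point: The narrow wedge, flat, and stationary cases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The KPZ fixed point describes the large-time fluctuations of randomly growing
one-dimensional interfaces. For narrow wedge initial data it is given by the
Airy$_2$ process, whose finite-dimensional distributions were shown to be
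log-concave by Baslingker, Krishnapur, and Madiman \cite{BKM}. We consider
whether this property extends to other initial data. We establish that the
narrow wedge is the only deterministic initial condition for which the KPZ
fixed point is log-concave at all times. In particular, the Airy$_1$ and
Airy$_{2\to1}$ processes are not log-concave. In the stationary case the
two-point distributions again fail to be log-concave, but the one-point law on
the characteristic, the Baik--Rains distribution, has a strictly log-concave
density.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\cL(y,s;x,t)$ be the directed landscape \cite{DOV}. The \emph{KPZ fixed
point} \cite{MQR} started from a profile $h_0:\R\to[-\infty,\infty)$ can be
written as \cite{NQR}
\begin{equation}\label{fixedpoint}
h_t(x)=\sup_{y\in\R}\big(h_0(y)+\cL(y,0;x,t)\big).
\end{equation}
Its law depends on $h_0$, and three choices are classical. When $h_0$ is finite
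at a single point (the \emph{narrow wedge} case), $h_1$ is a parabolically
shifted Airy$_2$ process \cite{PS}, with GUE Tracy--Widom marginals. When
$h_0\equiv0$ (the \emph{flat} case), $h_1$ is a rescaled Airy$_1$ process
\cite{Sas}, with GOE Tracy--Widom marginals. When $h_0$ is a Brownian motion
(the \emph{stationary} case), $h_1$ is the Airy$_{\rm stat}$ process
\cite{BFP}, and $h_1(0)$ has the distribution $F_0$ of Baik and Rains
\cite{BR}. Data that vanish on a half-line and equal $-\infty$ elsewhere give
the Airy$_{2\to1}$ process \cite{BFS}.

These laws have explicit formulas, from which it is nevertheless hard to read
off the shape of a density. Deift showed that the GUE Tracy--Widom density is
log-concave on the positive half-line (see \cite{BLS}). Baslingker,
Krishnapur, and Madiman \cite{BKM} proved that all the Tracy--Widom
distributions are log-concave, and that so are the finite-dimensional
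distributions of the Airy$_2$ process. Huang and Yang \cite{HY} have since used
log-concavity in the study of half-space Airy line ensembles. The proofs in
\cite{BKM} realize the random variable as a limit of the top particle of an
ensemble with a log-concave density. No such realization is known for the
Airy$_1$ and Airy$_{\rm stat}$ processes or for $F_0$, and to our knowledge
their log-concavity has remained open.

In this paper we decide all three questions. The answer is negative for the two
processes and positive for $F_0$. The negative answer for Airy$_1$ is a case of
a general fact: among deterministic initial data, log-concavity at all times
characterizes the narrow wedge.

\subsection{The Baik--Rains distribution and its connection to last passage
percolation}

Let $q$ be the Hastings--McLeod solution of $q''=2q^3+sq$, so that
$q\sim{\rm Ai}$ at $+\infty$. Then \cite{BR}
\begin{equation}\label{F0}
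F_0(s)=\left(1+\big(s-2q'(s)+2q(s)^2\big)\int_s^\infty q^2\right)
\exp\left(-2\int_s^\infty q-\int_s^\infty(x-s)q(x)^2dx\right).
\end{equation}
We will use this formula only to know that $F_0$ is real analytic.

Let $w_{ij}$, $i,j\geq0$, be independent, with $w_{00}=0$, with $w_{i0}$ and
$w_{0j}$ exponential of mean $2$ for $i,j\geq1$, and with all other $w_{ij}$
exponential of mean $1$. Let $G_n$ be the largest total weight of an up-right
path from $(0,0)$ to $(n,n)$. Ferrari and Spohn \cite{FS} (see also
\cite{BFP}, Section 1) proved that
\begin{equation}\label{FSlimit}
\lim_{n\to\infty}\Pb\left(\frac{G_n-4n}{2^{4/3}n^{1/3}}\leq s\right)=F_0(s).
\end{equation}

\subsection{Definition of log-concavity}

\begin{defn}
A probability measure $\nu$ on $\R^k$ is {\bf log-concave} if
$\nu(\lambda A+(1-\lambda)B)\geq\nu(A)^\lambda\nu(B)^{1-\lambda}$ for all
compact $A,B$ and all $0<\lambda<1$. A process is {\bf log-concave} if all its
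finite-dimensional distributions are.
\end{defn}

A measure with a density is log-concave exactly when the density can be chosen
with a concave logarithm \cite{Borell}. Marginals of log-concave functions are
log-concave (Pr\'ekopa's theorem \cite{Prekopa}). A convex combination of two
quadrants is a quadrant, and so
\begin{equation}\label{quadrant}
(X_1,X_2)\text{ log-concave}\quad\Longrightarrow\quad
(\alpha_1,\alpha_2)\mapsto\log\Pb(X_1>\alpha_1,\,X_2>\alpha_2)
\text{ is concave.}
\end{equation}

\subsection{Assumptions and results}

Our deterministic initial data satisfy:
\begin{itemize}
\item[(i)] $h_0$ is upper semicontinuous and not identically $-\infty$.
\item[(ii)] $h_0(y)\leq C(1+|y|)$ for some constant $C$.
\end{itemize}
These are the usual conditions under which the KPZ fixed point is defined for
all $t>0$. Our main results are:

\begin{shaded}
\begin{thm}\label{thm-wedge}
Suppose $h_0$ satisfies (i)--(ii) and is finite at two points $x_1\neq x_2$.
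Then there is a $t_0>0$ such that $(h_t(x_1),h_t(x_2))$ is not log-concave for
any $0<t<t_0$. Consequently, the process $h_t$ is log-concave for every $t>0$
if and only if $h_0$ is a narrow wedge.
\end{thm}

\begin{thm}\label{thm-stat}
Let $h_0$ be a two-sided Brownian motion with $h_0(0)=0$ and
${\rm Var}\,h_0(y)=2|y|$, independent of $\cL$. Then $(h_1(-u),h_1(u))$ is not
log-concave for any sufficiently large $u$.
\end{thm}

\begin{thm}\label{thm-BR}
The Baik--Rains density $F_0'$ is positive and $\log F_0'$ is strictly concave
on $\R$. In particular $F_0$ has exactly one mode. Moreover, for every $n\geq1$
the variable $(G_n-4n)/(2^{4/3}n^{1/3})$ has a log-concave density $f_n$, and
for some $c>0$,
\begin{equation}\label{llt}
\lim_{n\to\infty}\ \sup_{s\in\R}\,e^{c|s|}\,|f_n(s)-F_0'(s)|=0.
\end{equation}
\end{thm}
\end{shaded}

The ``if'' part of Theorem \ref{thm-wedge} is the result of \cite{BKM}, since
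for a narrow wedge $h_t$ is an affine image of the Airy$_2$ process. For flat,
half-flat, and Brownian data, $h_t(x)$ has the same law as
$t^{1/3}h_1(t^{-2/3}x)$ as a process in $x$. Theorem \ref{thm-wedge} therefore
shows that the Airy$_1$ and Airy$_{2\to1}$ processes are not log-concave. For
Airy$_1$ we compute the obstruction explicitly in Proposition \ref{prop-flat}.

\begin{remark}
We do not decide whether, for data without scale invariance, $h_t$ can be
log-concave at some large $t$. Nor do we treat the Baik--Rains distributions
$F_\tau$, $\tau\neq0$, which arise away from the characteristic (see Section
\ref{sec-off}).
\end{remark}

Theorems \ref{thm-wedge} and \ref{thm-stat} rest on the large deviation
principle of Das, Dauvergne, and Vir\'ag \cite{DDV}. For the narrow wedge, the
two-point upper tail was found by Ganguly and Hegde \cite{GH} and in
\cite{DDV}. There the two geodesics share their starting point, and their
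branching time varies continuously with the heights. We show that as soon as
two starting points are available, the passage from disjoint to coalescing
geodesics destroys the convexity of the rate function. The competition between
these two behaviors also appears in the work of Basu, Busani, and Ferrari
\cite{BBF} on the covariance of Airy$_1$. In the stationary case we use instead
the breaking of left-right symmetry in the upper tail, predicted for the KPZ
equation by Janas, Kamenev, and Meerson \cite{JKM}.

For Theorem \ref{thm-BR} we write $G_n$ as the maximum of two jointly
log-concave variables that are exchanged by a symmetry. The combination of the
RSK correspondence with Pr\'ekopa's theorem follows \cite{BKM}. Symmetry and
Pr\'ekopa's theorem are also used together in recent work on spin glasses
\cite{CHI}.

\section{The small-time large deviation problem and the rate function $J$}

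\subsection{Large deviations of the directed landscape}

A \emph{path} is an absolutely continuous function $\gamma$ on a compact time
interval with finite energy $E(\gamma):=\int\gamma'(s)^2ds$. Its graph is
$\gr\gamma:=\{(\gamma(s),s)\}$. Following \cite{DDV}, a \emph{planted measure}
is a measure $\mu$ on $\R^2$ carried by countably many graphs of paths, on each
of which it has a density $\rho$ with respect to time, and for which the
\emph{cost}
\begin{equation}
I(\mu):=\frac43\int\sqrt{\rho}\,d\mu
\end{equation}
is finite. The \emph{length} of a path is
$\ell(\gamma):=\mu(\gr\gamma)-E(\gamma)$. Length is additive under
concatenation. Let $e_\mu(y,x)$ be the supremum of $\ell(\gamma)$ over paths on
$[0,1]$ with $\gamma(0)=y$ and $\gamma(1)=x$. This is a continuous function
\cite{DDV}. Set
\begin{equation}
S_t(y,x):=t\,\cL(y,0;x,t),\qquad\text{so that}\qquad
t\,h_t(x)=\sup_y\big(t\,h_0(y)+S_t(y,x)\big).
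\end{equation}

\begin{prop}[Das, Dauvergne, and Vir\'ag]\label{prop-DDV}
Fix $R>0$. As $t\to0$, $S_t$ satisfies a large deviation principle in
$C([-R,R]^2)$ with speed $t^{-2}$ and good rate function
$f\mapsto\inf\{I(\mu):e_\mu=f\text{ on }[-R,R]^2\}$.
\end{prop}

Indeed, by scale invariance $S_t(y,x)$ has the law of
$\varepsilon\cL(\varepsilon^{-1/2}y,0;\varepsilon^{-1/2}x,1)$ with
$\varepsilon=t^{4/3}$. The statement is then Theorem 1.1 and Section 1.1 of
\cite{DDV}, combined with the contraction principle. We will also need two
elementary estimates.

\begin{lemma}\label{lem-young}
Let $\mu$ be a planted measure and let $B$ be the part of the graph of a path
lying over a time interval of length $\tau\leq1$. Put
$I_B:=\frac43\int_B\sqrt\rho\,d\mu$. Then
\begin{equation}\label{young}
m\,\mu(B)\leq I_B+\frac{m^3\tau}{12}\quad\text{for all }m\geq0,
\qquad\text{and}\qquad I_B\geq\frac43\mu(B)^{3/2}.
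\end{equation}
\end{lemma}

\begin{proof}
Split $B$ into its intersections with the graphs carrying $\mu$. This shows
that the time marginal of $\mu|_B$ has a density $r(s)$, which equals $\rho$ at
the corresponding point of $B$ for almost every $s$ with $r(s)>0$. Hence
$\mu(B)=\int r$ and $I_B=\frac43\int r^{3/2}$. Integrating
$mr\leq\frac43r^{3/2}+\frac{m^3}{12}$ gives the first inequality. The choice
$m=2\sqrt{\mu(B)}$ gives the second.
\end{proof}

\begin{lemma}\label{lem-far}
There are constants $c,C>0$ such that for all $x\in\R$, $R\geq2$, and $t\leq1$,
\begin{equation}
\Pb\Big(S_t(y,x)>-\tfrac12(y-x)^2\text{ for some $y$ with }|y-x|\geq R\Big)
\leq Ce^{-cR^3/t^2}.
\end{equation}
\end{lemma}

\begin{proof}
As a process in $y$, $S_t(y,x)$ has the law of
$t^{4/3}\cA_2(t^{-2/3}(y-x))-(y-x)^2$, where $\cA_2$ is the stationary Airy$_2$
process. The event thus requires $\cA_2(u)>u^2/2$ for some $|u|\geq Rt^{-2/3}$.
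By Corollary 10.7 of \cite{DOV},
$\Pb(\max_{[0,1]}\cA_2>m)\leq C'e^{-c'm^{3/2}}$. Now use stationarity and sum
over unit intervals.
\end{proof}

\subsection{The two-point rate function}

In the rest of this section and in Section \ref{sec-nonconvex}, $h_0$, $x_1$,
and $x_2$ are as in Theorem \ref{thm-wedge}. We write $d:=|x_1-x_2|$ and denote
by $K$ the closure of $\{h_0>-\infty\}$.

\begin{defn}
A {\bf configuration} consists of a planted measure $\mu$ and two paths
$\gamma_1,\gamma_2$ on $[0,1]$ with $\gamma_i(0)\in K$ and $\gamma_i(1)=x_i$.
We abbreviate $\ell_i:=\ell(\gamma_i)$ and $E_i:=E(\gamma_i)$. For
$\alpha=(\alpha_1,\alpha_2)\in(0,\infty)^2$ we define
\begin{equation}
J(\alpha):=\inf\{I(\mu):\ \ell_1>\alpha_1,\ \ell_2>\alpha_2\},\qquad
J_0(\alpha):=\frac43\left(\alpha_1^{3/2}+\alpha_2^{3/2}\right),
\end{equation}
where the infimum is over all configurations.
\end{defn}

Since $x_1,x_2\in K$, we may take $\gamma_i\equiv x_i$ and plant a constant
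density slightly larger than $\alpha_i$ on $\gr\gamma_i$. This shows
\begin{equation}\label{JleqJ0}
J\leq J_0.
\end{equation}
Replacing $\mu$ by $(1+\delta)\mu$ while keeping the paths has the effect
\begin{equation}\label{dilate}
I(\mu)\mapsto(1+\delta)^{3/2}I(\mu),\qquad
\ell_i\mapsto(1+\delta)\ell_i+\delta E_i.
\end{equation}
It follows that $J((1+\delta)\alpha)\leq(1+\delta)^{3/2}J(\alpha)$ for
$\delta>0$. Since $J$ is also nondecreasing in each variable, it is continuous
on $(0,\infty)^2$.

\begin{prop}\label{prop-rate}
Let $Q_t(\alpha):=\Pb(t\,h_t(x_1)>\alpha_1,\ t\,h_t(x_2)>\alpha_2)$. For every
$\alpha\in(0,\infty)^2$,
\begin{equation}
\lim_{t\to0}t^2\log Q_t(\alpha)=-J(\alpha).
\end{equation}
\end{prop}

\begin{proof}
For the lower bound, take a configuration with $\ell_i>\alpha_i$. By the
continuity of $e_\mu$ there are $\delta>0$ and points $y_i$ near $\gamma_i(0)$
with $h_0(y_i)>-\infty$ and $e_\mu(y_i,x_i)>\alpha_i+\delta$. For small $t$ we
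have $t\,h_0(y_i)>-\delta$, and so
\[
Q_t(\alpha)\geq\Pb\big(S_t(y_i,x_i)>\alpha_i+\delta,\ i=1,2\big).
\]
These conditions define an open set containing $e_\mu$. Proposition
\ref{prop-DDV} gives $\liminf t^2\log Q_t(\alpha)\geq-I(\mu)$.

For the upper bound, fix $0<\delta<\frac12\min_i\alpha_i$. By (ii), for all
large $R$ we have $t\,h_0(y)\leq\frac12(y-x_i)^2$ whenever $|y-x_i|\geq R$ and
$t\leq1$. Outside the events of Lemma \ref{lem-far}, such $y$ contribute at
most $0$ to $t\,h_t(x_i)$. For small $t$ we also have $t\,h_0(y)\leq\delta$ on
$|y-x_i|\leq R$. Thus, up to an event of probability $2Ce^{-cR^3/t^2}$, the
event defining $Q_t(\alpha)$ implies
\begin{equation}\label{closedset}
\max\{S_t(y,x_i):y\in K,\ |y-x_i|\leq R\}\geq\alpha_i-\delta,\qquad i=1,2.
\end{equation}
This is a closed condition on $S_t$. If $e_\mu$ satisfies it, then $\mu$ is
part of a configuration with $\ell_i>\alpha_i-2\delta$. Therefore
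\[
\limsup_{t\to0}t^2\log Q_t(\alpha)\leq
-\min\{J(\alpha_1-2\delta,\alpha_2-2\delta),\,cR^3\}.
\]
Let $R\to\infty$ and then $\delta\to0$.
\end{proof}

\section{Analysis of the rate function: disjoint and crossing paths}
\label{sec-nonconvex}

We call a configuration \emph{disjoint} if the graphs of $\gamma_1$ and
$\gamma_2$ do not meet, and \emph{crossing} otherwise.

\begin{lemma}\label{lem-types}
Consider a configuration with $\ell_1,\ell_2>a>0$.
\begin{itemize}
\item[(a)] If it is disjoint, then $I(\mu)\geq J_0(a,a)$.
\item[(b)] If it is crossing, then $E_1+E_2\geq d^2/2$ and $I(\mu)\geq d^3/6$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\mu(\gr\gamma_i)=\ell_i+E_i$. Part (a) follows by applying Lemma
\ref{lem-young} to each graph and adding. For (b), suppose that
$\gamma_1(s)=\gamma_2(s)=z$. Then $s<1$, and by the Cauchy--Schwarz inequality
$E_i\geq(x_i-z)^2/(1-s)\geq(x_i-z)^2$. Hence $E_1+E_2\geq d^2/2$. One of the
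graphs then has mass at least $d^2/4$, and Lemma \ref{lem-young} gives
$I(\mu)\geq\frac43(d/2)^3$.
\end{proof}

\begin{lemma}\label{lem-astar}
The number $a_*:=\sup\{a>0:J(a,a)=J_0(a,a)\}$ lies in $(0,\infty)$, and
$J(a_*,a_*)=J_0(a_*,a_*)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem-types} and \eqref{JleqJ0}, $J(a,a)=J_0(a,a)$ whenever
$\frac83a^{3/2}\leq d^3/6$. For large $a$, take $\gamma_1\equiv x_1$ and plant
on it the density $\rho=\frac43(a+4d^2)+1$. Let $\gamma_2$ follow $\gamma_1$
until time $3/4$ and then go straight to $x_2$. Then $\ell_1=\rho>a$ and
$\ell_2=\frac34\rho-4d^2>a$. The cost is
$\frac43\rho^{3/2}\sim(4/3)^{5/2}a^{3/2}$, and $(4/3)^{5/2}<8/3$. Thus $a_*$ is
finite. The last claim holds because $J$ is continuous.
\end{proof}

\begin{prop}\label{prop-nonconvex}
The function $J$ is not convex on $(0,\infty)^2$.
\end{prop}

\begin{proof}
Suppose that it is. Then $J$ has a supporting plane at $(a_*,a_*)$. By
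\eqref{JleqJ0} and Lemma \ref{lem-astar} this plane also supports $J_0$ there,
so it is the tangent plane of $J_0$:
\begin{equation}\label{plane}
J(\alpha)\geq\tfrac83a_*^{3/2}+2\sqrt{a_*}\,(\alpha_1+\alpha_2-2a_*),
\qquad\alpha\in(0,\infty)^2.
\end{equation}
Let $a>a_*$. Since $J(a,a)<J_0(a,a)$, there is a configuration with
$\ell_1,\ell_2>a$ and $I(\mu)<\frac83a^{3/2}$. By Lemma \ref{lem-types} it is
crossing, and $E_1+E_2\geq d^2/2$. For any $\delta>0$, \eqref{dilate} gives
\[
J\big((1+\delta)a+\delta E_1,\,(1+\delta)a+\delta E_2\big)
\leq\tfrac83(1+\delta)^{3/2}a^{3/2}.
\]
Combining this with \eqref{plane}, we find
\[
\tfrac83(1+\delta)^{3/2}a^{3/2}\geq\tfrac83a_*^{3/2}
+2\sqrt{a_*}\left(2(1+\delta)a-2a_*+\tfrac12\delta d^2\right).
\]
This inequality no longer involves the configuration. Letting $a\downarrow a_*$,
\begin{equation}
\tfrac83a_*^{3/2}\left((1+\delta)^{3/2}-1-\tfrac32\delta\right)
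\geq\delta\,d^2\sqrt{a_*}.
\end{equation}
The left side is $\mathcal O(\delta^2)$ as $\delta\to0$, which is a
contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm-wedge}}

\begin{proof}
If there were no such $t_0$, then $(h_t(x_1),h_t(x_2))$ would be log-concave
along a sequence $t\to0$. By \eqref{quadrant}, $-t^2\log Q_t$ would be convex
along this sequence. By Proposition \ref{prop-rate} its limit $J$ would be
convex, contrary to Proposition \ref{prop-nonconvex}. The second statement
follows from the first and from \cite{BKM}.
\end{proof}

\subsection{The explicit transition for the Airy$_1$ process}

For flat data, $h_1(x)=2^{1/3}\cA_1(2^{-2/3}x)$ in law, where $\cA_1$ is the
Airy$_1$ process.

\begin{prop}\label{prop-flat}
Let $h_0\equiv0$. For every $a>0$,
\begin{equation}\label{flatrate}
\lim_{u\to\infty}\frac{-1}{u^3}\log\Pb\big(h_1(-u)>au^2,\ h_1(u)>au^2\big)
=\min\left\{\tfrac83a^{3/2},\ \tfrac43+2a+\tfrac43(1+a)^{3/2}\right\}.
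\end{equation}
\end{prop}

\begin{proof}
Take $x_1=-1$, $x_2=1$, and $t=u^{-3/2}$. By scale invariance and Proposition
\ref{prop-rate}, the limit is $J(a,a)$. Put $\theta:=1+\sqrt{1+a}$. Then
$a=\theta^2-2\theta$, and the second entry of the minimum equals
$\frac43\theta^3-2\theta^2$. By \eqref{JleqJ0} and Lemma \ref{lem-types}(a), it
is enough to show that this value is a lower bound for the cost of crossing
configurations with $\ell_1,\ell_2>a$, and an upper bound for $J(a,a)$.

Consider such a configuration, and let $1-\tau$ be the last time at which the
paths meet. On $[0,1-\tau]$, replace both paths by the one that is longer
there. This does not decrease $\ell_1$ or $\ell_2$. The two graphs now consist
of a common trunk $B_0$ and two disjoint branches $B_1,B_2$. The branches have
total energy at least $2/\tau$, so
\[
2\mu(B_0)+\mu(B_1)+\mu(B_2)\geq2a+2/\tau.
\]
Apply \eqref{young} with $m=2\theta$ on $B_0$ and with $m=\theta$ on $B_1$ and
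$B_2$. Adding, and using the inequality of arithmetic and geometric means,
\[
I(\mu)\geq2\theta a-\frac23\theta^3+\frac{2\theta}{\tau}+\frac{\tau\theta^3}{2}
\geq2\theta a-\frac23\theta^3+2\theta^2=\frac43\theta^3-2\theta^2.
\]
Conversely, let $\tau=2/\theta$. Plant the density $\theta^2$ on the vertical
trunk $\{0\}\times[0,1-\tau]$ and the density $\theta^2/4$ on the straight
branches from its top to $(\pm1,1)$. Both lengths equal $a$ and the cost is
$\frac43\theta^3-2\theta^2$. The upper bound follows from the continuity of
$J$.
\end{proof}

The second entry in \eqref{flatrate} is the narrow wedge rate of
\cite{GH,DDV}. The two entries cross at $a\approx5.5$, where the minimum has a
concave corner. For instance, its values at $a=4,6,8$ are $\frac{64}3$,
$\frac{40+28\sqrt7}3$, and $\frac{160}3$, and $40+28\sqrt7>112$.

\section{The stationary case: the two-point distribution}

Now let $h_0$ be the Brownian motion of Theorem \ref{thm-stat}, and define
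$Q_t$ as in Proposition \ref{prop-rate} with $x_1=-1$ and $x_2=1$. By
Schilder's theorem, on any interval $[-R,R]$ the process $t\,h_0$ satisfies a
large deviation principle with speed $t^{-2}$ and good rate function
$\frac14\int b'^2$, where $b(0)=0$. By independence and Proposition
\ref{prop-DDV}, the pair $(t\,h_0,S_t)$ satisfies the principle in which
$(b,\mu)$ has the cost
\begin{equation}
\mathcal I(b,\mu):=\frac14\int b'(y)^2dy+I(\mu)
\end{equation}
(see \cite{DZ}, Section 4.2). The \emph{value} of a path $\gamma$ on $[0,1]$ is
$V(\gamma):=b(\gamma(0))+\ell(\gamma)$. We will show that two unequal heights
are cheaper than their average.

\begin{lemma}\label{lem-unequal}
We have $\liminf_{t\to0}t^2\log Q_t(23.5,\,47.5)\geq-180$, and the same bound
holds for $Q_t(47.5,\,23.5)$.
\end{lemma}

\begin{proof}
Let $b$ have slope $12$ on $[0,4]$ and slope $0$ elsewhere. Let $\mu$ have
density $9$ on the graph of $\gamma(s)=4-3s$, $0\leq s\leq1$. Then
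$\mathcal I(b,\mu)=144+36=180$. The path $\gamma$ ends at $1$ and has value
$48+9-9=48$. The path that follows $\gamma$ until time $1/3$ and then goes
straight from $3$ to $-1$ has value $48+(3-3)-24=24$. Thus $(b,e_\mu)$ lies in
the open set
\[
\{(b,f):\ b(4)+f(4,-1)>23.5,\ \ b(4)+f(4,1)>47.5\},
\]
and the first claim follows. For the second, use the mirror image of $(b,\mu)$.
\end{proof}

\begin{lemma}\label{lem-equal}
We have $\limsup_{t\to0}t^2\log Q_t(35.5,\,35.5)\leq-182$.
\end{lemma}

\begin{proof}
By the reflection principle and a sum over unit intervals, the probability that
$t\,h_0(y)>y^2/8$ for some $|y|\geq R$ is at most $Ce^{-cR^3/t^2}$ for $R\geq2$
and $t\leq1$. Together with Lemma \ref{lem-far}, this allows us to restrict the
supremum over $y$ to a large compact interval, as in the proof of Proposition
\ref{prop-rate}. It then suffices to show that $\mathcal I(b,\mu)\geq182$
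whenever there are paths $\gamma_\pm$ ending at $\pm1$ with
$V(\gamma_\pm)>35.4$.

Let $\gamma$ be a path from $y$ to $x=\pm1$. Denote by $\mathcal I_\gamma$ the
sum of $I_{\gr\gamma}$ and of the integral of $\frac14b'^2$ between $0$ and
$y$. Using \eqref{young}, $m|b'|\leq\frac14b'^2+m^2$, and
$E(\gamma)\geq(y-x)^2$, we get
\[
mV(\gamma)\leq\mathcal I_\gamma+\frac{m^3}{12}+m^2|y|-m(y-x)^2,\qquad m\geq0.
\]
Here $|y-x|=|y|+1$ if $xy\leq0$, and $|y-x|=\big||y|-1\big|$ otherwise.
Maximizing over $|y|$ gives
\begin{equation}\label{sides}
\mathcal I_\gamma\geq mV(\gamma)-\frac{m^3}3+
\begin{cases}m^2,&xy\leq0,\\-m^2,&xy>0.\end{cases}
\end{equation}

If the graphs of $\gamma_\pm$ meet, replace both paths, up to a meeting time,
by the one with the larger value up to that time. The values do not decrease,
and the paths now have the same starting point. We are therefore in one of two
cases.
\begin{itemize}
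\item One of the paths has $xy\leq0$. Then \eqref{sides} with $m=7$ gives
$\mathcal I(b,\mu)\geq7(35.4)-\frac{196}3>182$.
\item The graphs are disjoint and $\gamma_-(0)<0<\gamma_+(0)$. Then
$\mathcal I(b,\mu)\geq\mathcal I_{\gamma_-}+\mathcal I_{\gamma_+}$, and
\eqref{sides} with $m=5$ gives
$\mathcal I(b,\mu)\geq2\big(5(35.4)-\frac{200}3\big)>220$. \qedhere
\end{itemize}
\end{proof}

\subsection{Proof of Theorem \ref{thm-stat}}

\begin{proof}
By Lemmas \ref{lem-unequal} and \ref{lem-equal}, for all small $t$,
\[
Q_t(35.5,\,35.5)^2<Q_t(23.5,\,47.5)\,Q_t(47.5,\,23.5).
\]
By \eqref{quadrant}, $(h_t(-1),h_t(1))$ is not log-concave. This vector has the
law of $t^{1/3}(h_1(-u),h_1(u))$ with $u=t^{-2/3}$.
\end{proof}

\section{The stationary case: the Baik--Rains distribution}

Let $D\subset\{1,2,\dots\}^2$ be a Young diagram, that is, a finite set that is
closed under decreasing either coordinate. A cell $(i,j)\in D$ is a
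\emph{border cell} if $(i+1,j+1)\notin D$. Given weights $w\in[0,\infty)^D$,
let $L(i,j)$ be the largest total weight of an up-right path from $(1,1)$ to
$(i,j)$, and let
\[
W(i,j):=\sum_{i'\leq i,\ j'\leq j}w_{i'j'}.
\]
Arrays on $D$, as well as $L$ and $W$, are extended by zero to indices with
$i\leq0$ or $j\leq0$. Consider the convex cone
\begin{equation}
\mathcal C_D:=\big\{T\in\R^D:\ T_{ij}\geq\max(T_{i-1,j},T_{i,j-1})
\text{ for all }(i,j)\in D\big\}.
\end{equation}
The following is the piecewise linear form of the RSK correspondence (see Pak
\cite{Pak}). A proof is included in Appendix \ref{app}.

\begin{prop}\label{prop-RSK}
There is a bijection $w\mapsto T$ from $[0,\infty)^D$ onto $\mathcal C_D$,
preserving Lebesgue measure, such that at every border cell
\begin{equation}\label{RSK}
T_{ij}=L(i,j),\qquad\sum_{k\geq0}T_{i-k,j-k}=W(i,j).
\end{equation}
\end{prop}

\begin{lemma}\label{lem-joint}
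Suppose the $w_{ij}$, $(i,j)\in D$, are independent exponentials with rates
$a_i+b_j>0$. Then $T$ has a log-concave density on $\R^D$.
\end{lemma}

\begin{proof}
Let $\lambda_i$ be the largest $j$ with $(i,j)\in D$. Then
$\sum_jw_{ij}=W(i,\lambda_i)-W(i-1,\lambda_i)$. Both cells on the right are
border cells (the second term is zero if $i=1$), so by \eqref{RSK} this sum is
a linear function of $T$. The same is true of $\sum_iw_{ij}$. Hence
$\sum(a_i+b_j)w_{ij}=\Lambda(T)$ for a linear function $\Lambda$. By
Proposition \ref{prop-RSK}, the density of $T$ is a constant multiple of
$e^{-\Lambda(T)}{\bf 1}_{\mathcal C_D}(T)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-BR}}

\begin{proof}
Rotate the square in the definition of $G_n$ by relabeling $(i,j)$ as
$(n+1-i,n+1-j)$. The cell of weight zero moves to the far corner, and the
remaining cells form the Young diagram
\[
D=\{1,\dots,n+1\}^2\setminus\{(n+1,n+1)\}.
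\]
Their weights have rates $a_i+b_j$, with $a_i=b_i=\frac12$ for $i\leq n$ and
$a_{n+1}=b_{n+1}=0$. A path reaches the far corner through one of its two
neighbors, so
\begin{equation}
G_n=\max(X,Y),\qquad X:=L(n+1,n),\quad Y:=L(n,n+1).
\end{equation}
Both neighbors are border cells. Thus $X$ and $Y$ are two distinct coordinates
of $T$. By Lemma \ref{lem-joint} and Pr\'ekopa's theorem, $(X,Y)$ has a
log-concave density $g$. The law of the weights is invariant under
transposition, which exchanges $X$ and $Y$. For every Borel set $A$ it follows
that
\begin{equation}\label{twohalves}
\Pb(G_n\in A)=2\,\Pb(X\in A,\ Y<X)
=\int_A\left(2\int_\R g(x,y){\bf 1}_{\{y<x\}}\,dy\right)dx.
\end{equation}
The inner integrand is log-concave in $(x,y)$. By Pr\'ekopa's theorem again,
$G_n$ has a log-concave density, and hence $f_n$ is log-concave.

We now use Proposition 2 of Cule and Samworth \cite{CS}. It states that if
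log-concave densities $f_n$ converge in distribution to a density $f$, then $f$
has a log-concave version. If this version is continuous, then also
$\sup_se^{c|s|}|f_n(s)-f(s)|\to0$ for some $c>0$. By \eqref{FSlimit}, $F_0'$
agrees almost everywhere with a log-concave function. By \eqref{F0} it is real
analytic, so it cannot vanish on an interval. That log-concave function
therefore has support $\R$. It is then positive and continuous, and equals
$F_0'$ everywhere. This also gives \eqref{llt}.

Finally, if the concave analytic function $\log F_0'$ were affine on an
interval, it would be affine on $\R$, and $F_0'$ would not be integrable. Hence
it is strictly concave.
\end{proof}

\subsection{Connection to the distributions $F_\tau$ away from the
characteristic}\label{sec-off}

The distributions $F_\tau$ of \cite{FS,BFP} arise when the symmetry between the
two axes is broken. Lemma \ref{lem-joint} still applies, but in place of
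\eqref{twohalves} we only obtain a sum of two different log-concave functions.
At finite size this sum need not be log-concave. To see this, give the two axes
the rates $p$ and $1-p$. As $p\to0$, the density of $G_1$ divided by $p$ tends
to
\[
1-e^{-s}\left(1+s-\tfrac12s^2\right),\qquad s>0.
\]
This function exceeds $1$ for large $s$ and tends to $1$, so it is not
log-concave. A proof for $F_\tau$ with $\tau\neq0$ would therefore have to use
more than the structure exploited here.

\appendix

\section{The piecewise linear RSK correspondence}\label{app}

\subsection{Proof of Proposition \ref{prop-RSK}}

We argue by induction on the number of cells, the empty diagram being trivial.
Let $D'=D\cup\{(i,j)\}$ be a Young diagram with one more cell, and put
$p:=\min(i,j)$. Given $T\in\mathcal C_D$, let $M_k$ and $m_k$ be the larger and
the smaller of $T_{i-k-1,j-k}$ and $T_{i-k,j-k-1}$, for $0\leq k<p$. Note that
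$m_{p-1}=0$. Given also $w_{ij}\geq0$, define $T'$ to equal $T$ off the
diagonal through $(i,j)$, and set
\begin{equation}
T'_{ij}:=w_{ij}+M_0,\qquad
T'_{i-k,j-k}:=M_k+m_{k-1}-T_{i-k,j-k},\quad1\leq k<p.
\end{equation}
Fix the entries off this diagonal. In both $\mathcal C_D$ and
$\mathcal C_{D'}$, the entry at $(i-k,j-k)$ is constrained exactly to the
interval $[M_k,m_{k-1}]$, and our map reflects this interval. In
$\mathcal C_{D'}$ the entry at $(i,j)$ ranges over $[M_0,\infty)$. By Fubini's
theorem, $(T,w_{ij})\mapsto T'$ is a measure-preserving bijection from
$\mathcal C_D\times[0,\infty)$ onto $\mathcal C_{D'}$.

It remains to check \eqref{RSK}. A border cell of $D'$ other than $(i,j)$ is a
border cell of $D$ on a diagonal that has not changed, so \eqref{RSK} persists
there. Each of $(i-1,j)$, $(i,j-1)$, and $(i-1,j-1)$ is a border cell of $D$ or
has a zero index. Hence
\[
T'_{ij}=w_{ij}+\max\big(L(i-1,j),L(i,j-1)\big)=L(i,j),
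\]
and, using $m_{p-1}=0$,
\begin{align*}
\sum_{k\geq0}T'_{i-k,j-k}
&=w_{ij}+\sum_{k=0}^{p-1}(M_k+m_k)-\sum_{k\geq1}T_{i-k,j-k}\\
&=w_{ij}+W(i-1,j)+W(i,j-1)-W(i-1,j-1)=W(i,j).
\end{align*}
This completes the induction. \qed

\end{document}
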